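\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}^{1,2}(\mathbb{R}^N)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{Generic uniqueness and stability in general optimal Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimizers of the optimal inequality
$$\Big(\int_{\R^N}|\nabla u|^2\,dx\Big)^{\frac N{N-2}}\ge C_{N,G}\int_{\R^N}G(u)\,dx,\qquad N\ge3,$$
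for general $G$ of Berestycki--Lions type. We prove that two nonnegative radial least energy solutions of $-\Delta u=G'(u)$ cross at most once. It follows that, in an explicit two-parameter family passing through any given $G$, the minimizer is unique up to translations and dilations outside countably many curves. Under a one-sided bound on $G''$, a Bianchi--Egnell inequality holds for almost every parameter. Both exceptional sets can be nonempty. In particular, if $f$ is subcritical and $f(s)/s$ is strictly increasing, then $-\Delta u+\omega u=f(u)$ has only one positive least energy solution for all but countably many $\omega$. For every $G$ we also add an angular remainder term to the inequality, with a constant of the optimal order $1/N$.
\end{abstract}
\maketitle

{\bf MSC 2020:} 35J20, 35A02, 35A23, 35J61.

{\bf Key words:} Nonlinear scalar field equations, least energy solutions, uniqueness, Bianchi--Egnell inequality, Pohozaev manifold.

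\section*{Introduction}
\setcounter{section}{1}

Let $N\ge3$ and $2^*=\frac{2N}{N-2}$. We equip $\DD$ with the scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and the norm $\|u\|$. Integrals are over $\R^N$ unless indicated otherwise, and $c$ denotes various positive constants. This paper concerns equality and near equality in
\begin{equation}\label{ineq}
\|u\|^{2^*}\ge C_{N,G}\int G(u),\qquad u\in\DD .
\end{equation}
Here $C_{N,G}$ is the best constant, and $G$ obeys the following conditions from \cite{Med}, which go back to \cite{BL}.
\begin{itemize}
\item[(g0)] $G\in\mathcal C^1(\R)$, $g=G'$ and $G(0)=g(0)=0$. We put $G_+(s)=\int_0^s\max\{g,0\}$ for $s\ge0$ and $G_+(s)=\int_s^0\max\{-g,0\}$ for $s<0$.
\item[(g1)] $G_+(s)/|s|^{2^*}\to0$ as $s\to0$.
\item[(g2)] $G(\xi_0)>0$ for some $\xi_0>0$.
\item[(g3)] $G_+(s)/|s|^{2^*}\to0$ as $|s|\to\infty$, and $|g(s)|\le c(1+|s|^{2^*-1})$.
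\end{itemize}
Mederski \cite[Theorem 1.1 and Proposition 3.1]{Med} proved that $J(u)=\frac12\|u\|^2-\int G(u)$ attains its infimum on the Pohozaev manifold $\cM=\{u\ne0:\|u\|^2=2^*\int G(u)\}$. He also proved that each point of minimum is, after a translation, a radial solution of
\begin{equation}\label{eq}
-\Delta u=g(u)\quad\text{in }\R^N
\end{equation}
of class $W^{2,q}_{loc}$ for all $q<\infty$. We call these radial least energy solutions {\em ground states}. By the same theorem, the set $\cE_G$ of {\em minimizers} of \eqref{ineq}, that is, of nonzero functions giving equality, consists of the translates and dilates of ground states. Ground states do not change sign; see \cite{BJM} or Lemma \ref{mono}.

Two questions are left open by this result. Is the minimizer unique? Does a Bianchi--Egnell inequality
\begin{equation}\label{BE}
D(u):=\frac{\|u\|^{2^*}}{C_{N,G}}-\int G(u)\ \ge\ c\,\|u\|^{2^*-2}\dist(u,\cE_G)^2,\qquad u\in\DD,
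\end{equation}
hold for some $c=c(N,G)>0$? We show that both answers are positive for almost every $G$, in an explicit sense, but not for every $G$.

We say that $H_1,H_2\in\mathcal C^1(\R)$ with $H_i(0)=0$ form a {\em Chebyshev pair} on an interval if there $H_1'$ has no zero and $H_2'/H_1'$ is strictly monotone. For \eqref{BE} we use one more condition.
\begin{itemize}
\item[(g4)] $g\in\mathcal C^1(\R\setminus\{0\})$ and $g'(s)\le c|s|^{2^*-2}$ for $s\neq0$.
\end{itemize}
The bound is one-sided, so logarithmic and sublinear terms are allowed. Our main result is the following.

\begin{Th}\label{main}
Let $H_1,H_2$ be a Chebyshev pair on $(0,\infty)$ and on $(-\infty,0)$. Suppose that $G_t=G_*+t_1H_1+t_2H_2$ satisfies (g0)--(g3) for all $t$ in an open set $\Omega\subset\R^2$.\\
(a) For every $t\in\Omega$ outside a countable union of Lipschitz curves, $G_t$ has at most one nonnegative and at most one nonpositive ground state. If $H_1$ is monotone on $\R$, then for these $t$ the minimizer of \eqref{ineq} is unique up to translations and dilations.\\
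(b) If every $G_t$ also satisfies (g4), then \eqref{BE} holds for $G_t$ for almost every $t\in\Omega$. The power $2$ of the distance cannot be lowered.
\end{Th}

Every $G$ satisfying (g0)--(g3) belongs to such a family. It suffices to take $G_*=G$, $H_1'(s)=s^6e^{-s^2}$, $H_2'(s)=s^7e^{-s^2}$ and a small disc $\Omega$ about $0$. This family inherits (g4) from $G$. In the following classical situation the frequency alone is enough.

\begin{Cor}\label{freq}
Let $f$ be odd and continuous, let $f(s)/s$ be strictly increasing on $(0,\infty)$, and let $f(s)=o(s)$ at $0$ and $f(s)=o(s^{2^*-1})$ at $\infty$. Put $\omega_\infty=\lim_{s\to\infty}f(s)/s$.\\
(a) For all but countably many $\omega\in(0,\omega_\infty)$, the least energy solution of $-\Delta u+\omega u=f(u)$ is unique up to translations and sign.\\
(b) If $f\in\mathcal C^1(\R)$ and $f'(s)\le c(1+|s|^{2^*-2})$, then \eqref{BE} holds with $g(s)=f(s)-\omega s$ for almost every $\omega\in(0,\omega_\infty)$.
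\end{Cor}

Uniqueness of positive solutions of \eqref{eq} is known under structural conditions on $g$; see Kwong \cite{Kwong}, Serrin and Tang \cite{ST}, and Lewin and Rota Nodari \cite{LR}. It fails in general \cite{PS}. D\'avila, del Pino and Guerra \cite{DPG} found three positive radial solutions in $\R^3$ for certain sums of two powers. Their nonlinearities are covered by Corollary \ref{freq}, so the restriction to least energy is essential there. Berestycki, Graham and Wei \cite{BGW} expect nondegeneracy of positive solutions to be generic. Theorem \ref{main} (b) gives a quantitative statement of this kind for least energy solutions.

For $G(s)=|s|^{2^*}$, inequality \eqref{BE} is due to Bianchi and Egnell \cite{BE}, and the optimal dependence on $N$ was found in \cite{DEFFL}. Subcritical powers are treated in \cite{CFL}. These proofs use precise knowledge of the minimizer and of its linearization, which is not available for general $G$. In the families $t_1|s|^p-t_2s^2$ and $t_1s^2+t_2s^2\log|s|$ all admissible members are equivalent by scaling, so there Theorem \ref{main} has no exceptional parameters. In general, exceptions do occur.

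\begin{Th}\label{neg}
For $M\ge1$ and $0\le\lambda\le1$ let
$$g(s)=\max\{s,0\}^6\big((1-\lambda)e^{-s}+\lambda M^{2^*-7}e^{-s/M}\big),$$
so that (g0)--(g4) hold.\\
(a) For every large $M$ there is $\lambda$ for which \eqref{eq} has two different positive ground states.\\
(b) For some $(M,\lambda)$ inequality \eqref{BE} fails, whatever the constant $c>0$.
\end{Th}

Theorem \ref{main} rests on two facts that hold without exceptions. The first describes the relative position of two ground states. For a nonnegative ground state $U_i$ we write $\mu_i(s)=|\{U_i>s\}|$.

\begin{Th}\label{cross}
Assume (g0)--(g3), and let $U_1\ne U_2$ be nonnegative ground states. After relabelling, $U_1(0)\le U_2(0)$ and there is $s_0\in[0,U_1(0)]$ such that
$$\mu_2<\mu_1\ \text{ on }(0,s_0),\qquad \mu_2>\mu_1\ \text{ on }(s_0,U_2(0)).$$
In particular, $U_2-U_1$ changes sign at most once as a function of $|x|$.
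\end{Th}

The second fact improves \eqref{ineq} itself. Define the angular energy about $y\in\R^N$ by
$$A_y(u)=\int|\nabla u|^2-\Big(\frac{x-y}{|x-y|}\cdot\nabla u\Big)^2dx.$$

\begin{Th}\label{ang}
Let $G$ be any Borel function such that \eqref{ineq} holds, with a constant $C_{N,G}>0$, whenever $G(u)\in L^1(\R^N)$. Then for each such $u$ there is $y\in\R^N$ with
$$\big(\|u\|^2-\kappa_NA_y(u)\big)^{\frac N{N-2}}\ge C_{N,G}\int G(u),\qquad \kappa_N=\max\Big\{\frac7{8N(N-1)},\frac1{1000N}\Big\}.$$
For no $G$ satisfying (g0)--(g3) can $\kappa_N$ be replaced by a number larger than $\frac{4\log2}{N-1}$.
\end{Th}

Inequality \eqref{ineq} with a discontinuous $G\ge0$ was studied by Flucher and M\"uller \cite{FM}. Theorem \ref{ang} quantifies, for this problem, the symmetry theorems of Lopes \cite{Lopes} and Mari\c s \cite{Maris}. Its remainder is analogous to the oscillation of the normal in the isoperimetric inequality of Fusco and Julin \cite{FJ}. We do not determine the best value of $\kappa_N$. Nor do we know whether the monotonicity of $f(s)/s$ can be dropped from Corollary \ref{freq}.

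Let us outline the proofs. In Section \ref{s2} we cut $\R^N$ into wedges and open each wedge to a half-space before reflecting it. Reflection in hyperplanes that bisect the constraint is the device of \cite{Lopes,Maris}. In Section \ref{s3} we exchange the inner parts of two ground states, in the spirit of Aubry's crossing lemma \cite{Aubry}, after matching them by a dilation. A local Pohozaev identity then shows that all crossings have the same direction, so two moments determine a nonnegative ground state. These moments form a subgradient of the convex function $t\mapsto1/C_{N,G_t}$; compare the relation between mass and action in \cite{DST}. Differentiability of this function gives uniqueness. Its second differentiability gives stability in Section \ref{s4}, through an oscillation argument of the kind used in \cite{CGNT}. Section \ref{s5} locates a degenerate minimizer by continuation; see \cite{Pol,BGW} for related bifurcations of positive solutions.

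\section{The angular energy in $\DD$}\label{s2}

Let $G$ be as in Theorem \ref{ang}. Fix $u$ with $G(u)\in L^1(\R^N)$ and $V:=\int G(u)>0$; for $V\le0$ the asserted inequality is trivial. Put
$$\delta=\|u\|^2-(C_{N,G}V)^{\frac{N-2}N}.$$
For $a\in S^{N-1}$ let $\beta(a)$ be the smallest $\tau$ with $\int_{\{a\cdot x<\tau\}}G(u)=V/2$, and let $\xi_a(x)=a\cdot x-\beta(a)$. The function $\beta$ is bounded and lower semicontinuous. We denote by $\sigma$ the uniform probability measure on $S^{N-1}$.

\begin{Lem}\label{arcs}
Let $F$ be continuous on $\R/2\pi\mathbb Z$, with $F(0)=F(\pi)$ and $F(\alpha)=F(\alpha+\pi)$ for some $\alpha\in(0,\pi/2]$. Then the circle can be divided into finitely many arcs of length at most $\ell:=\pi-\alpha/2$, with $F$ taking the same value at all endpoints.
\end{Lem}
\begin{proof}
We may assume $F(0)\le F(\alpha)$. Put $I=[F(0),F(\alpha)]$. Let $I_+$, respectively $I_-$, be the set of $\gamma\in I$ such that $F>\gamma$, respectively $F<\gamma$, on some closed arc longer than $\ell$. Both sets are open in $I$.

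An arc of the first kind avoids $0$ and $\pi$, and an arc of the second kind avoids $\alpha$ and $\alpha+\pi$. If $\gamma\in I_+\cap I_-$, then two disjoint arcs longer than $\ell$ lie in a union of two half-circles whose length is at most $2\pi-\alpha=2\ell$. This is impossible. An arc avoiding all four points has length at most $\pi-\alpha$, so $F(\alpha)\notin I_+$ and $F(0)\notin I_-$.

Since $I$ is connected, some $\gamma\in I$ lies in neither set. The set $\{F=\gamma\}$ is closed and nonempty, and its gaps have length at most $\ell$. Start at one of its points and move repeatedly to its farthest point within distance $\ell$, stopping after one turn. This takes finitely many steps.
\end{proof}

\begin{Lem}\label{plane}
If $a,b\in S^{N-1}$ and $\alpha=\arccos|a\cdot b|>0$, then
$$\int\frac{(\xi_a\,b\cdot\nabla u-\xi_b\,a\cdot\nabla u)^2}{\xi_a^2+\xi_b^2}\le\frac{8\pi}7\,\frac{1+\cos\alpha}{\alpha}\,\delta .$$
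\end{Lem}
\begin{proof}
Use cylindrical coordinates $(\rho,\vp,z)$ about the axis $\{\xi_a=\xi_b=0\}$, chosen so that the two hyperplanes correspond to $\vp\in\{0,\pi\}$ and $\vp\in\{\alpha,\alpha+\pi\}$. Let $F(\vp)$ be the integral of $G(u)$ over the wedge of angles $(0,\vp)$, minus $V\vp/2\pi$. Lemma \ref{arcs} divides $\R^N$ into wedges $W=\{\vp_0<\vp<\vp_0+l\}$ with $l\le\ell$ and $\int_WG(u)=Vl/2\pi$. For each of them put
$$v(\rho,\vp,z)=u(\rho,\vp_0+l|\vp|/\pi,z),\qquad|\vp|\le\pi .$$
This change of variables is Lipschitz and maps each of two half-spaces onto $W$ with Jacobian $l/\pi$. By approximation with smooth functions, $v\in\DD$. Moreover
$$\int G(v)=V,\qquad\|v\|^2=\frac{2\pi}l\int_W|\nabla u|^2-\Big(1-\frac{l^2}{\pi^2}\Big)\frac{(\partial_\vp u)^2}{\rho^2}.$$
Apply \eqref{ineq} to $v$, multiply the resulting lower bound for $\|v\|^2$ by $l/2\pi$, and sum over the wedges. We get
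$$\delta\ge\Big(1-\frac{\ell^2}{\pi^2}\Big)\int\frac{(\partial_\vp u)^2}{\rho^2}\ge\frac{7\alpha}{8\pi}\int\frac{(\partial_\vp u)^2}{\rho^2}.$$
Finally, the vector $\xi_ab-\xi_ba$ is parallel to the angular direction, and its squared length is at most $(1+\cos\alpha)(\xi_a^2+\xi_b^2)$.
\end{proof}

The axes in Lemma \ref{plane} need not have a common point. We select a centre by least trimmed squares, a method from robust statistics \cite{Rous}.

\begin{Lem}\label{centre}
There is $y\in\R^N$ such that, for almost every $x$ and all $p\in\R^N$,
$$\dist\big(p,\R(x-y)\big)^2\le\frac{4096(N-1)}{9\pi}\,Q,\qquad Q:=\iint\frac{(\xi_a(x)\,b\cdot p-\xi_b(x)\,a\cdot p)^2}{\xi_a(x)^2+\xi_b(x)^2}\,d\sigma(a)\,d\sigma(b).$$
\end{Lem}
\begin{proof}
For a function $Z$ of $a$, put $|Z|_*=\inf\{\|Z\|_{L^2(B,\sigma)}:\sigma(B)\ge7/8\}$. The density of $a_1$ is at most $\Gamma(\frac N2)/(\sqrt\pi\,\Gamma(\frac{N-1}2))\le\sqrt{(N-1)/2\pi}$. Hence $\sigma(B)\ge3/4$ implies
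$$\int_B(z\cdot a)^2d\sigma\ge\nu^2|z|^2,\qquad\nu^2:=\frac{(3/4)^3}{12}\cdot\frac{2\pi}{N-1}=\frac{9\pi}{128(N-1)}.$$
Intersecting two sets of measure at least $7/8$, we obtain $\nu|z-z'|\le|\beta-z\cdot a|_*+|\beta-z'\cdot a|_*$. So the continuous function $z\mapsto|\beta-z\cdot a|_*$ is coercive. If $y$ minimizes it, then
\begin{equation}\label{lts}
|\beta-z\cdot a|_*\ge\tfrac\nu2|z-y|\qquad\text{for all }z\in\R^N.
\end{equation}

For almost every $x$ we have $\xi_a(x)\ne0$ for almost every $a$. Choose $B$ with $\sigma(B)=7/8$ and $|\xi_a(x)|\le|\xi_b(x)|$ for $a\in B$, $b\notin B$. By the symmetry of the integrand,
$$Q\ge\int_{B^c}\int_B\Big(a\cdot p-\frac{b\cdot p}{\xi_b(x)}\xi_a(x)\Big)^2d\sigma(a)\,d\sigma(b)\ge\frac18\inf_{s\in\R}|a\cdot p-s\,\xi_a(x)|_*^2 .$$
For $s\ne0$ we have $a\cdot p-s\,\xi_a(x)=s(\beta(a)-(x-p/s)\cdot a)$. By \eqref{lts}, the value of $|\cdot|_*$ on this function is at least $\frac\nu2|p-s(x-y)|$. The case $s=0$ follows by continuity. Thus $Q\ge\frac{\nu^2}{32}\dist(p,\R(x-y))^2$.
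\end{proof}

\begin{proof}[Proof of Theorem \ref{ang}]
We need $y$ with $\kappa_NA_y(u)\le\delta$. For $y=\sum_i\beta(e_i)e_i$, Lagrange's identity and Lemma \ref{plane}, applied to the pairs $e_i,e_j$, give $A_y(u)\le\binom N2\frac{16}7\delta$.

Next take $y$ from Lemma \ref{centre} and $p=\nabla u(x)$. Integrating in $x$ and using Lemma \ref{plane}, we find
$$A_y(u)\le521(N-1)k_N\delta,$$
where $k_N$ is the mean of $\cot(\alpha/2)$ with respect to the weight $\sin^{N-2}\alpha$ on $(0,\pi/2)$. The sequence $k_N$ decreases, $k_3=1+\pi/2$ and $k_4=6/\pi$. Hence $A_y(u)\le1000N\delta$.

For the last assertion let $U$ be a ground state and $u_L(x)=U(|x_1|-L,x_2,\dots,x_N)$. As $L\to\infty$, both $\|u_L\|^2$ and $\int G(u_L)$ tend to twice their values at $U$. Any $y$ is at distance at least $L$ from one of the points $\pm Le_1$. On balls of fixed radius about that point, the direction of $x-y$ is asymptotically constant. Therefore $\liminf_{L\to\infty}\inf_yA_y(u_L)\ge\frac{N-1}N\|U\|^2$. An admissible constant $\kappa$ must then satisfy $\kappa\frac{N-1}N\le2-2^{1-2/N}\le\frac{4\log2}N$.
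\end{proof}

\section{Proofs of Theorem \ref{cross} and Theorem \ref{main} (a)}\label{s3}

Assume (g0)--(g3). Since $J=\frac1N\|\cdot\|^2$ on $\cM$, all ground states have the same values $E=\|U\|^2$ and $V=\int G(U)=E/2^*$. Inequality \eqref{ineq} reads
\begin{equation}\label{opt}
\|v\|^2\ge E\Big(\max\Big\{\frac1V\int G(v),0\Big\}\Big)^{\frac{N-2}N}.
\end{equation}
A ground state $U=U(r)$ is of class $\mathcal C^1$ on $[0,\infty)$ and $\mathcal C^2$ on $(0,\infty)$. Also $U'(0)=0$ and $U(r)\to0$ as $r\to\infty$. Integrating the derivative of $r^N(\frac12U'^2+G(U))$ gives the local Pohozaev identity
\begin{equation}\label{poh}
2^*\int_{B_r}\big(G(U)-G(U(r))\big)\,dx=\int_{B_r}|\nabla U|^2dx+\frac{2^*}2|B_r|\,U'(r)^2 .
\end{equation}

\begin{Lem}\label{mono}
Every ground state is monotone in $r$ and does not change sign. If $U\ge0$, then $U'(r)<0$ wherever $0<U(r)<U(0)$. Two nonnegative ground states that agree on an interval on which they are not constant are equal.
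\end{Lem}
\begin{proof}
Suppose $U'(r)=0$ for some $r>0$. Let $W=U(r)$ in $B_r$ and $W=U$ outside. By \eqref{poh}, $\|W\|^2=2^*\int G(W)$. So either $W=0$, or $W\in\cM$ and minimality forces $W=U$. Thus $U$ vanishes outside $B_r$ or is constant in $B_r$. This proves the first two assertions.

For $U\ge0$ we pass, as in \cite{PS}, to the inverse function $r(s)$, $0<s<U(0)$. It solves
$$r''=\frac{N-1}r\,r'^2+g(s)\,r'^3 .$$
The right-hand side is locally Lipschitz in $(r,r')$. Hence the inverses of the two ground states agree below the smaller of their maxima. At that level one of the ground states has zero derivative, hence so does the other. Therefore the maxima are equal, and so are the ground states.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
Let $h_i=U_i(0)$ and $h=\min\{h_1,h_2\}$, and let $r_i$ be the inverse of $U_i$. For $0<s<h_i$ put
$$m_i(s)=\frac1{\mu_i(s)}\int_{\{U_i>s\}}\big(G(U_i)-G(s)\big)\,dx .$$
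This function is continuous, is positive by \eqref{poh}, and tends to $0$ as $s\to h_i$.

{\em Step 1: $m_1\neq m_2$ everywhere on $(0,h)$.} Suppose $m_1(s)=m_2(s)$. Let $\rho=r_1(s)$, $k=\rho/r_2(s)$ and $\widetilde U=U_2(\cdot/k)$. Then $\widetilde U$ is a minimizer of \eqref{ineq}, and
$$\widetilde U(\rho)=U_1(\rho),\qquad\int_{B_\rho}G(\widetilde U)=\int_{B_\rho}G(U_1).$$
Let $W$ equal $\widetilde U$ in $B_\rho$ and $U_1$ outside. Let $\widetilde W$ equal $U_1$ in $B_\rho$ and $\widetilde U$ outside. Then $\int G(W)=\int G(U_1)$ and $\int G(\widetilde W)=\int G(\widetilde U)$, so $\|W\|\ge\|U_1\|$ and $\|\widetilde W\|\ge\|\widetilde U\|$. Since
$$\|W\|^2+\|\widetilde W\|^2=\|U_1\|^2+\|\widetilde U\|^2,$$
both inequalities are equalities. Hence $W$ is a ground state, and $W=U_1$ by Lemma \ref{mono}.

Thus $U_1=\widetilde U$ in $B_\rho$. In this ball $-\Delta U_1$ equals both $g(U_1)$ and $k^{-2}g(U_1)$. It does not vanish identically, because $U_1$ is radial and not constant there. So $k=1$, and Lemma \ref{mono} gives $U_1=U_2$, a contradiction.

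Label the ground states so that $m_1<m_2$ on $(0,h)$. Then $h_1\le h_2$, since otherwise $m_2(s)\to0<m_1(h_2)$ as $s\to h_2$.

{\em Step 2: all crossings have the same direction.} Suppose $r_1(s)=r_2(s)=\rho$ for some $s\in(0,h_1)$. Put
$$v=\int_{B_\rho}\big(G(U_2)-G(U_1)\big)=|B_\rho|\big(m_2(s)-m_1(s)\big)>0,\qquad e=\int_{B_\rho}\big(|\nabla U_2|^2-|\nabla U_1|^2\big).$$
Let $W$ equal $U_1$ in $B_\rho$ and $U_2$ outside. Then $\|W\|^2=E-e>0$ and $\int G(W)=V-v$. If $v<V$, then \eqref{opt} gives
$$E-e\ge E(1-v/V)^{\frac{N-2}N}>E(1-v/V)=E-2^*v .$$
If $v\ge V$, then $E-e>0\ge E-2^*v$. In both cases $2^*v>e$. Subtracting the identities \eqref{poh} for $U_2$ and $U_1$, we obtain
$$\frac{2^*}2|B_\rho|\big(U_2'(\rho)^2-U_1'(\rho)^2\big)=2^*v-e>0 .$$
Hence $U_2'(\rho)<U_1'(\rho)<0$, that is, $(r_2-r_1)'(s)>0$.

So $r_2-r_1$ has at most one zero in $(0,h_1)$, and there it passes from negative to positive values. On $[h_1,h_2)$ we have $\mu_1=0<\mu_2$. The theorem follows.
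\end{proof}

If $H_1,H_2$ is a Chebyshev pair on $(0,\infty)$ and $s_0>0$, then a suitable linear combination $H$ of $H_1$ and $H_2$ satisfies
\begin{equation}\label{cheb}
(s-s_0)H'(s)>0\qquad\text{for }0<s\ne s_0 .
\end{equation}
For $s_0=0$ this holds with $H=H_1$ or $H=-H_1$.

\begin{Cor}\label{mom}
Let $H_1,H_2$ be a Chebyshev pair on $(0,\infty)$, and let $U_1,U_2$ be nonnegative ground states with $H_i(U_j)\in L^1(\R^N)$. If $\int H_i(U_1)=\int H_i(U_2)$ for $i=1,2$, then $U_1=U_2$.
\end{Cor}
\begin{proof}
Otherwise take $s_0$ from Theorem \ref{cross} and $H$ from \eqref{cheb}. The functions $U_j$ are bounded and $H'$ has constant sign near $0$, so Fubini's theorem applies. It gives $\int H(U_2)-\int H(U_1)=\int_0^\infty H'(\mu_2-\mu_1)\,ds>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $t\in\Omega$. For small $\eps>0$ we have $G_t\pm\eps H_i\le c|s|^{2^*}$, so $\eps|H_i|\le c|s|^{2^*}-G_t$. Hence $G_t(u)\in L^1(\R^N)$ implies $H_i(u)\in L^1(\R^N)$, and the set of such $u\in\DD$ does not depend on $t$. On this set put $\Lambda(u)=(\int H_1(u),\int H_2(u))$. The function
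$$\Sigma(t):=\frac1{C_{N,G_t}}=\sup_{\|u\|=1}\int G_t(u)$$
is a finite supremum of affine functions, so it is locally convex on $\Omega$. By \cite{Zaj}, a convex function of two variables is differentiable outside countably many Lipschitz curves.

If $u\in\cE_{G_t}$ and $\|u\|=1$, then $\Lambda(u)$ is a subgradient of $\Sigma$ at $t$. Thus $\Lambda(u)=\nabla\Sigma(t)$ at every point of differentiability. All ground states of $G_t$ have the same norm, so by dilation they then have the same value of $\Lambda$. Now apply Corollary \ref{mom} to $G_t(s)$ and to $G_t(-s)$. If $H_1$ is monotone on $\R$, the sign of $\int H_1(U)$ also determines the sign of $U$.
\end{proof}

\section{Proofs of Theorem \ref{main} (b) and Corollary \ref{freq}}\label{s4}

Assume (g0)--(g4). For large $K$ the function
$$\Psi(s)=K|s|^{2^*}-G(s)$$
is convex, and $\Psi(0)=\Psi'(0)=0$. We write $\Sigma=1/C_{N,G}$ and denote by $\bar u$ the mean of $u$ over spheres centred at $0$.

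\begin{Prop}\label{red}
If \eqref{BE} holds for radial functions, then it holds for all $u\in\DD$.
\end{Prop}
\begin{proof}
Both sides of \eqref{BE} scale alike under dilations, so let $\|u\|=1$ and $D(u)<\infty$. By Theorem \ref{ang}, after a translation $\kappa_N\Sigma A_0(u)\le D(u)$. Jensen's inequality on spheres gives $\int\Psi(\bar u)\le\int\Psi(u)$. With Lemma \ref{sph} this yields $\int G(u)\le\int G(\bar u)+cA_0(u)$. Since $\|\bar u\|^{2^*}\le\|\bar u\|^2=1-\|u-\bar u\|^2$, we conclude that
$$\Sigma\|u-\bar u\|^2+D(\bar u)\le D(u)+cA_0(u)\le cD(u).$$
If $\|u-\bar u\|^2\ge1/2$, this proves \eqref{BE}, because $\dist(u,\cE_G)\le2$. Otherwise $\|\bar u\|^2\ge1/2$, and we use \eqref{BE} for $\bar u$ and the triangle inequality.
\end{proof}

Let $U\ge0$ be a ground state and write $\{U>0\}=B_R$, where $R\le\infty$. The function $g'(U)$ is continuous in $B_R$. Put
$$q(\phi,\zeta)=\int_{B_R}\nabla\phi\cdot\nabla\zeta-g'(U)\phi\zeta,\qquad\tilde q(\phi,\zeta)=q(\phi,\zeta)+\frac{2^*-2}E\langle U,\phi\rangle\langle U,\zeta\rangle .$$
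For Lipschitz $\zeta$ with compact support in $B_R$ we have $D(U+\tau\zeta)=\frac{\tau^2}2\tilde q(\zeta,\zeta)+o(\tau^2)$. Hence $\tilde q(\zeta,\zeta)\ge0$.

\begin{Lem}\label{sturm}
Let $\phi\in H^1_{loc}(B_R)$ be a nonzero radial solution of $-\Delta\phi=g'(U)\phi$ in $B_R$. Let $H_1,H_2$ be a Chebyshev pair on $(0,\infty)$ with $H_i'(U)\phi\in L^1(B_R)$. Then the integrals $\int_{B_R}H_i'(U)\phi$, $i=1,2$, are not both zero.
\end{Lem}
\begin{proof}
The function $\phi$ is of class $\mathcal C^1$, and its zeros in $(0,R)$ are simple. Suppose it has two zeros $\rho_1<\rho_2$. Then $q$ vanishes on the plane spanned by $\phi\chi_{B_{\rho_1}}$ and $\phi\chi_{B_{\rho_2}\setminus B_{\rho_1}}$. This plane contains some $\zeta\ne0$ with $\langle U,\zeta\rangle=0$. Since $\tilde q\ge0$ and $\tilde q(\zeta,\zeta)=0$, we get $q(\zeta,\cdot)=\tilde q(\zeta,\cdot)=0$. So $\zeta$ solves the linear equation in $B_R$ and vanishes for $r>\rho_2$. This forces $\zeta=0$, a contradiction.

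Thus $\phi$ has at most one zero $\rho\in(0,R)$. Take $H$ from \eqref{cheb} with $s_0=U(\rho)$, or with $s_0=0$ if there is no zero. Then $H'(U)\phi$ does not change sign and is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
By Alexandrov's theorem, the function $\Sigma(\cdot)$ of Section \ref{s3} has a second order Taylor expansion at almost every $t\in\Omega$. Fix such a $t$ and write $G=G_t$. Choose $\eps>0$ and $K$ so that all the functions $\Psi\pm\eps H_i$ are convex. This is possible because (g4) holds near $t$.

{\em Step 1: the moments are stable.} For $\|u\|=1$ with $D(u)<\infty$ and for small $\tau\in\R^2$,
$$\Sigma(t)-D(u)+\tau\cdot\Lambda(u)\le\Sigma(t+\tau)\le\Sigma(t)+\tau\cdot\nabla\Sigma(t)+c|\tau|^2 .$$
Taking $|\tau|=D(u)^{1/2}$ gives $|\Lambda(u)-\nabla\Sigma(t)|\le cD(u)^{1/2}$ when $D(u)$ is small. By dilation, for every ground state $U$,
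\begin{equation}\label{alex}
|\Lambda(u)-\Lambda(U)|\le cD(u)^{1/2}\qquad\text{if }\|u\|=\|U\|\text{ and }D(u)\text{ is small}.
\end{equation}

{\em Step 2: a limiting direction.} Suppose \eqref{BE} fails. By Proposition \ref{red} there are radial $u_n$ with $\|u_n\|^2=E$ and $D(u_n)=o(\dist(u_n,\cE_G)^2)$. By Lemma \ref{comp} we may assume that $u_n$ converges to a ground state $U$. Replacing $s$ by $-s$ if necessary, let $U\ge0$. Write $u_n=U+d_n\phi_n$ with $d_n>0$ and $\|\phi_n\|=1$. Then $d_n\to0$, $D(u_n)=o(d_n^2)$, and we may assume $\phi_n\rightharpoonup\phi$.

We have $\Psi'(U)\ge0$. Testing \eqref{eq} with $|\psi|$, where $\psi\in\mathcal C_0^\infty(\R^N)$, gives $\int\Psi'(U)|\psi|\le c\|\psi\|$. By Fatou's lemma this bound extends to all $\psi\in\DD$. Hence \eqref{eq} can be tested with every such $\psi$ (cf.\ \cite{BB}). Since $\eps|H_i'(U)|\le\Psi'(U)$, the functionals $\psi\mapsto\int H_i'(U)\psi$ are continuous as well.

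For a function $F$ let
$$\mathcal B_n(F)=\int F(u_n)-F(U)-F'(U)(u_n-U).$$
From $\|u_n\|=\|U\|$ we get $\int g(U)(u_n-U)=\langle U,u_n-U\rangle=-d_n^2/2$. Therefore
$$\tfrac12d_n^2+\mathcal B_n(\Psi)=D(u_n)+K\mathcal B_n(|\cdot|^{2^*})\le o(d_n^2)+c\,d_n^2\int U^{2^*-2}\phi_n^2 .$$
Here $\mathcal B_n(\Psi)\ge0$. The last integral tends to $\int U^{2^*-2}\phi^2$, because $U^{2^*-2}\in L^{N/2}(\R^N)$. Consequently $\phi\not\equiv0$ in $B_R$, and
$$\eps|\mathcal B_n(H_i)|\le\mathcal B_n(\Psi)=O(d_n^2).$$
Together with \eqref{alex}, this gives
\begin{equation}\label{orth}
\int H_i'(U)\phi=\lim_{n\to\infty}\frac1{d_n}\int\big(H_i(u_n)-H_i(U)\big)=0,\qquad i=1,2 .
\end{equation}

{\em Step 3: the linearized equation.} Let $\zeta\in\mathcal C_0^\infty(B_R\setminus\{0\})$ be radial and let $\tau\in\R$. The radial functions $\phi_n$ converge uniformly on the support of $\zeta$. Taylor's formula, with $\|u_n\|^2=E$ and $\int g(U)\zeta=\langle U,\zeta\rangle$, gives
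$$0\le D(u_n+\tau d_n\zeta)=D(u_n)+d_n^2\Big(\tau q(\phi,\zeta)+\frac{\tau^2}2\tilde q(\zeta,\zeta)\Big)+o(d_n^2).$$
Divide by $d_n^2$, let $n\to\infty$, and then take small $\tau$ of either sign. We obtain $q(\phi,\zeta)=0$. A point has zero capacity, so $-\Delta\phi=g'(U)\phi$ in $B_R$. Now \eqref{orth} contradicts Lemma \ref{sturm}. This proves \eqref{BE}.

{\em Step 4: the exponent.} Let $u_\tau(x)=U(e^\tau x_1,e^{-\tau}x_2,x_3,\dots,x_N)$. Then $D(u_\tau)=O(\tau^2)$. The quadratic form $\int(\partial_1u)^2-(\partial_2u)^2$ vanishes on $\cE_G$ and equals $\frac{2E}N\sinh2\tau$ at $u_\tau$. Hence $\dist(u_\tau,\cE_G)\ge c|\tau|$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freq}]
Apply Theorem \ref{main} with $G_*=0$, $H_1(s)=\int_0^sf$, $H_2(s)=-s^2/2$ and $\Omega=\{0<t_2<\omega_\infty t_1\}$. In case (b) we have $f'(0)=0$, so (g4) holds. Multiplying $G$ by a positive number affects neither the set of minimizers nor the validity of \eqref{BE}. Hence both exceptional sets are unions of rays $t_2=\omega t_1$. A set of $\sigma$-finite length contains only countably many such rays, which proves (a). Part (b) follows from Fubini's theorem.
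\end{proof}

\section{Proof of Theorem \ref{neg}}\label{s5}

Let $P_1(s)=\int_0^s\max\{\tau,0\}^6e^{-\tau}d\tau$ and $P_M(s)=M^{2^*}P_1(s/M)$. For $p=(M,\lambda)$, the nonlinearity in the theorem has primitive $G_p=(1-\lambda)P_1+\lambda P_M$. All its ground states are positive.

Let $\cS$ be the unit sphere of the radial subspace of $\DD$. Let $\Sigma_p$ be the maximum of $I_p(u)=\int G_p(u)$ on $\cS$, and let $\cK_p$ be the set where it is attained. The elements of $\cK_p$ are the ground states, all dilated by the same factor. The functional $I_p$ is of class $\mathcal C^2$, and it and its first two derivatives are continuous in $(p,u)$. If $p_n\to p$ and $u_n\in\cK_{p_n}$, then by Lemma \ref{comp} a subsequence converges to an element of $\cK_p$. Put
$$\Lambda_M(u)=\int(P_M-P_1)(u),\qquad\cA=\{M\ge1:\cK_{(M,\lambda)}\text{ has at least two points for some }\lambda\}.$$
For $M\notin\cA$, the maximizer $u_\lambda\in\cK_{(M,\lambda)}$ depends continuously on $\lambda$.

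We record two consequences of Corollary \ref{mom}. First, $P_M$ and $sP_M'$ form a Chebyshev pair on $(0,\infty)$, the ratio of their derivatives being $7-s/M$. For a ground state of $P_M$ the corresponding moments are $V$ and $E$. Hence $\cK_p$ is a single point if $M=1$ or $\lambda\in\{0,1\}$. Second, for $M>1$ the functions $P_1$ and $P_M$ form a Chebyshev pair on $(0,\infty)$. Since $I_p$ is constant on $\cK_p$, it follows that $\Lambda_M$ is injective on $\cK_p$.

\begin{proof}[Proof of (a)]
By scaling, all the functionals $\int P_M(u)$ have the same maximum $\Sigma_*$ on $\cS$. Let $M\notin\cA$. Then $\Lambda_M(u_0)\le0\le\Lambda_M(u_1)$, so $\Lambda_M(u)=0$ for some $u=u_\lambda$. For this $u$,
$$\int P_1(u)=\int P_M(u)=\Sigma_p\ge\Sigma_*/2 .$$
Put $v=\min\{u,\sqrt M\}$ and $w=u-v$, so that $\|v\|^2+\|w\|^2=1$. The function $P_1$ is bounded, and $P_M'(s)\le cs^{2^*}/M$ for $s\ge0$. Therefore
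$$\int P_1(u)\le\Sigma_*\|v\|^{2^*}+cM^{-2^*/2},\qquad\int P_M(u)\le\Sigma_*\|w\|^{2^*}+cM^{-1/2}.$$
Since $\min\{\|v\|,\|w\|\}^{2^*}\le2^{-2^*/2}<1/2$, this is impossible for large $M$.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that \eqref{BE} holds for every $G_p$. We shall show that $\cA$ is open and closed in $[1,\infty)$. This is a contradiction, since $1\notin\cA$ and $\cA\neq\emptyset$.

{\em Step 1: for each $p$ there is $c>0$ such that}
\begin{equation}\label{BErad}
\Sigma_p-I_p(u)\ge c\dist(u,\cK_p)^2\qquad\text{for all }u\in\cS.
\end{equation}
We must remove translations and dilations from the distance in \eqref{BE}. Let $j(r)=\int\cos(ra_1)\,d\sigma(a)$, so that $\inf j>-1$. For radial $u,v$, Plancherel's theorem gives
$$\|u-v(\cdot-y)\|^2=\int|\xi|^2\big(\hat u^2+\hat v^2-2j(|y||\xi|)\hat u\hat v\big)\,d\xi\ge\frac{1+\inf j}2\|u-v\|^2 .$$
Next, $\|x\cdot\nabla w\|$ is bounded for $w\in\cK_p$. This follows from the radial equation and Hardy's inequality, since $r|G_p'(w)|\le cw/r$ by \eqref{strauss}. If $v=w(\cdot/k)$ and $u\in\cS$, then $|k^{(N-2)/2}-1|\le\|u-v\|$. So $\|u-v\|\le1/2$ implies $\|v-w\|\le c|k-1|\le c\|u-v\|$. These estimates give \eqref{BErad}.

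{\em Step 2: all maximizers are nondegenerate.} Call $u\in\cK_p$ nondegenerate if the Hessian of $-I_p|_{\cS}$ at $u$ is coercive. Such points are isolated in $\cK_p$. Conversely, by \eqref{BErad}, the Hessian is coercive at all isolated points, with a common constant. Hence the nondegenerate points form a finite set, and the set $\cK'$ of degenerate points is compact and open in $\cK_p$.

Suppose $\cK'\ne\emptyset$. Then $\cK_p$ is not a single point, so $M>1$. Let $u$ maximize $\Lambda_M$ on $\cK'$. The Hessian at $u$ is nonnegative and is a compact perturbation of a coercive form. So it has a null vector $\phi\ne0$, with $\langle u,\phi\rangle=0$ and hence $I_p'(u)\phi=0$. After the dilation that turns $u$ into a ground state, $\tilde q(\phi,\phi)=0$. Since $\tilde q\ge0$, the dilated $\phi$ solves the linearized equation. Lemma \ref{sturm}, applied to $P_1$ and $P_M$, shows that $\Lambda_M'(u)\phi\ne0$. We may assume that this number is positive.

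At the point $(u+\tau\phi)/\|u+\tau\phi\|$, the left-hand side of \eqref{BErad} is $o(\tau^2)$. So $\cK_p$ contains points of the form $u+\tau\phi+o(\tau)$. For small $\tau>0$ they belong to $\cK'$ and give $\Lambda_M$ a larger value than $u$ does. This is a contradiction. Thus every $\cK_p$ is finite and consists of nondegenerate points.

{\em Step 3: $\cA$ is closed.} Let $p_n\to p$ and let $u_n\ne v_n$ lie in $\cK_{p_n}$. We may assume that both sequences converge, with limits in $\cK_p$. By Step 2 and the implicit function theorem, each point of $\cK_p$ has a neighbourhood containing at most one critical point of $I_{p_n}|_{\cS}$ for large $n$. So the two limits are different.

{\em Step 4: $\cA$ is open.} Let $\cK_{(M,\lambda_0)}$ have at least two points. Then $M>1$ and $0<\lambda_0<1$. Choose a number $\gamma$ strictly between the extreme values of $\Lambda_M$ on this finite set, and different from all its values there. For $u\in\cK_{(M,\lambda)}$, the number $\Lambda_M(u)$ is a subgradient at $\lambda$ of the convex function $\lambda\mapsto\Sigma_{(M,\lambda)}$. Hence, on $\cK_{(M,\lambda)}$, we have $\Lambda_M<\gamma$ if $\lambda<\lambda_0$ and $\Lambda_M>\gamma$ if $\lambda>\lambda_0$.

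By compactness, for $M'$ close to $M$ the function $\Lambda_{M'}-\gamma$ has no zero on any $\cK_{(M',\lambda)}$, is negative for $\lambda=0$, and is positive for $\lambda=1$. The intermediate value theorem then excludes a continuous curve $\lambda\mapsto u_\lambda$ of maximizers. So $M'\in\cA$.
\end{proof}

\appendix
\section{Radial compactness and spherical means}

We use the radial estimate \cite[Radial Lemma A.III]{BL}:
\begin{equation}\label{strauss}
|u(x)|\le c\|u\|\,|x|^{-\frac{N-2}2}\qquad\text{for radial }u\in\DD .
\end{equation}

\begin{Lem}\label{comp}
Assume (g0)--(g3). If $u_n$ are radial, $\|u_n\|=1$ and $D(u_n)\to0$, then a subsequence converges in $\DD$ to a minimizer of \eqref{ineq}.
\end{Lem}
\begin{proof}
We may assume that $u_n\rightharpoonup u$ and $u_n\to u$ almost everywhere. Given $\eta>0$, conditions (g1), (g3) and \eqref{strauss} provide a ball $B$ such that $G(u_n)-\eta|u_n|^{2^*}\le c_\eta\chi_B$ for all $n$. Fatou's lemma gives $\limsup\int G(u_n)\le\int G(u)+c\eta$. Hence $\int G(u)\ge1/C_{N,G}$. By \eqref{ineq}, $\|u\|=1$, so the convergence is strong and $u$ is a minimizer.
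\end{proof}

\begin{Lem}\label{sph}
If $\|u\|=1$, then $\int|u|^{2^*}-\int|\bar u|^{2^*}\le cA_0(u)$, where $c$ depends only on $N$.
\end{Lem}
\begin{proof}
Let $\psi=u-\bar u$ and $T=A_0(u)\le1$. We may assume $T>0$, since otherwise $\psi=0$. The function $\psi$ has zero mean on spheres. Taylor's formula, \eqref{strauss} and the Poincar\'e inequality on spheres therefore give
$$\int|u|^{2^*}-\int|\bar u|^{2^*}\le c\int\Big(\frac{\psi^2}{|x|^2}+|\psi|^{2^*}\Big)\le cT+c\int|\psi|^{2^*}.$$
Write $\psi(x)=|x|^{-\frac{N-2}2}w(\log|x|,x/|x|)$, with $w=w(\tau,a)$. On $\R\times S^{N-1}$ we have
$$\int(\partial_\tau w)^2\le1,\qquad(N-1)\int w^2\le\int|\nabla_aw|^2=T,\qquad\int|w|^{2^*}=\int_{\R^N}|\psi|^{2^*}.$$
The Sobolev inequality on the cylinder, applied to $w(\tau/k,a)$, gives $k^{2/2^*}\|w\|_{L^{2^*}}^2\le c(k^{-1}+kT)$. With $k=T^{-1/2}$ we obtain $\int|\psi|^{2^*}\le cT^{\frac{N-1}{N-2}}\le cT$.
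\end{proof}

\begin{thebibliography}{99}
\bibitem{Aubry} S. Aubry, P. Y. Le Daeron, {\em The discrete Frenkel--Kontorova model and its extensions I}, Physica D 8 (1983), 381--422.
\bibitem{BGW} H. Berestycki, C. Graham, J. Wei, {\em Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains}, arXiv:2502.16780.
\bibitem{BL} H. Berestycki, P.-L. Lions, {\em Nonlinear scalar field equations I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BE} G. Bianchi, H. Egnell, {\em A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BB} H. Brezis, F. Browder, {\em A property of Sobolev spaces}, Comm. Partial Differential Equations 4 (1979), 1077--1083.
\bibitem{BJM} J. Byeon, L. Jeanjean, M. Mari\c s, {\em Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations 36 (2009), 481--492.
\bibitem{CFL} E. Carlen, R. Frank, E. Lieb, {\em Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}, Geom. Funct. Anal. 24 (2014), 63--84.
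\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, {\em Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.
\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra, {\em Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. London Math. Soc. 106 (2013), 318--344.
\bibitem{DEFFL} J. Dolbeault, M. Esteban, A. Figalli, R. Frank, M. Loss, {\em Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025), 359--430.
\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, {\em Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. 385 (2023), 1545--1576.
\bibitem{FM} M. Flucher, S. M\"uller, {\em Concentration of low energy extremals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 269--298.
\bibitem{FJ} N. Fusco, V. Julin, {\em A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.
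\bibitem{Kwong} M. K. Kwong, {\em Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LR} M. Lewin, S. Rota Nodari, {\em The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), no. 197.
\bibitem{Lopes} O. Lopes, {\em Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations 124 (1996), 378--388.
\bibitem{Maris} M. Mari\c s, {\em On the symmetry of minimizers}, Arch. Ration. Mech. Anal. 192 (2009), 311--330.
\bibitem{Med} J. Mederski, {\em General class of optimal Sobolev inequalities and nonlinear scalar field equations}, J. Differential Equations 281 (2021), 411--441; arXiv:1812.11451.
\bibitem{PS} L. A. Peletier, J. Serrin, {\em Uniqueness of positive solutions of semilinear equations in $\R^n$}, Arch. Rational Mech. Anal. 81 (1983), 181--197.
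\bibitem{Pol} P. Pol\'a\v cik, {\em Morse indices and bifurcations of positive solutions of $\Delta u+f(u)=0$ on $\R^N$}, Indiana Univ. Math. J. 50 (2001), 1407--1432.
\bibitem{Rous} P. J. Rousseeuw, {\em Least median of squares regression}, J. Amer. Statist. Assoc. 79 (1984), 871--880.
\bibitem{ST} J. Serrin, M. Tang, {\em Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. 49 (2000), 897--923.
\bibitem{Zaj} L. Zaj\'\i\v cek, {\em On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. 29 (1979), 340--348.
\end{thebibliography}
\end{document}
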